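\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\embed{\hookrightarrow}
\def\eps{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strict $s$-numbers and the non-compact borderline]
{Strict $s$-numbers at and beyond the non-compact borderline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mityagin--Henkin problem asks by how much the Kolmogorov numbers $d_n$ of an
operator can exceed its Bernstein numbers $b_n$. Ullrich recently proved that
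$d_n\le e\,n\,b_n$, and the limiting Sobolev embedding on an interval shows that
the factor $n$ has the right order. We prove that, on the scale of power decay,
this factor occurs only at the non-compact borderline. For operators between
arbitrary Banach spaces, $b_n=O(n^{-\alpha})$ with $\alpha>1$ implies
$d_n=O(n^{1/2-\alpha})$. Both the exponent $1/2$ and the threshold $\alpha=1$ are
sharp. We obtain similar bounds for Gelfand and Approximation numbers, and a
converse to Carl's inequality with the optimal power of $n$. At the borderline we
determine the fastest possible decay of $s$-numbers of a non-compact operator,
with the exact constant.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study how far apart the strict $s$-numbers of a single operator can be. The
Kolmogorov numbers $d_n$ tend to zero precisely for compact operators, the
Bernstein numbers $b_n$ precisely for finitely strictly singular ones, and always
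$b_n\le d_n$. Our question is what a given decay of $b_n$ forces on $d_n$.

Sobolev embeddings into continuous functions suggest two different answers. For
the limiting embedding $V_0^{1,1}(I)\embed C(I)$ on a bounded interval, Lang and
Musil \cite{LM19} proved that
\begin{equation}\label{eq:LM}
 b_n=\frac1{2n}\quad\text{and}\quad d_n=\frac14\qquad\text{for $n\ge2$}.
\end{equation}
Further non-compact Sobolev embeddings with decaying Bernstein numbers are treated
in \cite{LM19,LM23,CLY25}. For the compact embeddings $W^{r,1}(I)\embed C(I)$,
$r\ge2$, one has $b_n\asymp n^{-r}$ and, by Kashin's theorem,
$d_n\asymp n^{1/2-r}$; see \cite{Ka77} and \cite[Chapter~VII]{Pin85}. The quotient
$d_n/b_n$ is thus of order $n$ at the borderline and of order $\sqrt n$ beyond it.

For general operators, Mityagin and Henkin \cite{MH63} showed in 1963 that
$d_n\le n^2b_n$. They conjectured that $n^2$ can be replaced by $n$, and by
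$\sqrt n$ in the Hilbert space case. The second conjecture was proved by Pukhov
\cite{Pu79} up to a constant. Pietsch \cite[11.12.3]{Pie80} proved a version of
the first one with geometric means. Recently Ullrich \cite{Ul26} obtained the
pointwise inequality
\begin{equation}\label{eq:Ull}
 a_n(T)\le e\,n\,h_n(T)
\end{equation}
between the largest and the smallest $s$-numbers, with $\sqrt{en}$ in place of
$en$ if the domain or the target is a Hilbert space. By \eqref{eq:LM}, the order
$n$ cannot be lowered in general. From $b_n=O(n^{-\alpha})$ these results give
$d_n=O(n^{1-\alpha})$, and we know of no better bound for arbitrary spaces.

Our first main result shows that the square root seen in Kashin's theorem, and
conjectured by Mityagin and Henkin for Hilbert spaces, governs all Banach spaces
once the borderline is passed. For a non-negative sequence $s=(s_k)$ put
\[
 \Lambda_n(s)=\sum_{j=0}^\infty (j+1)^7\,2^j\,s_{2^jn}.
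\]
If $s_k=k^{-\alpha}$ with $\alpha>1$, then $\Lambda_n(s)$ is a constant multiple
of $s_n$. We write $b(T)$ and $m(T)$ for the sequences of Bernstein and Mityagin
numbers of $T$. All definitions are given in Section~\ref{sub:s}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every bounded linear operator $T$
between real Banach spaces and every $n\in\N$,
\begin{align}
 d_{4n}(T)&\le C\sqrt n\,\Lambda_n\bigl(b(T)\bigr),\label{eq:d}\\
 c_{4n}(T)&\le C\sqrt n\,\Lambda_n\bigl(m(T)\bigr),\label{eq:c}
\end{align}
and, for every integer $N\ge5n\log_2(4n)$,
\begin{equation}\label{eq:a}
 a_N(T)\le C\sqrt n\,\log^3(2n)\,\Lambda_n\bigl(b(T)+m(T)\bigr).
\end{equation}
\end{theorem}

No assumption is made on the two spaces, and compactness is a conclusion. On the
power scale the theorem reads as follows, where $e_n$ denotes the entropy numbers.

\begin{corollary}\label{cor:power}
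Let $\alpha>1$ and let $T$ be as above.
\begin{enumerate}[\rm(i)]
\item If $b_n(T)=O(n^{-\alpha})$, then $d_n(T)=O(n^{1/2-\alpha})$.
\item If $m_n(T)=O(n^{-\alpha})$, then $c_n(T)=O(n^{1/2-\alpha})$.
\item If both hypotheses hold, then
$a_n(T)=O\bigl(n^{1/2-\alpha}\log^{\alpha+5/2}n\bigr)$.
\item If $e_n(T)=O(n^{-\alpha})$, then all three conclusions hold.
\end{enumerate}
For every $\alpha>1$, the exponent $1/2-\alpha$ is optimal in each statement.
\end{corollary}

Part (iv) is a converse to Carl's inequality \cite{Ca81}, which bounds entropy
numbers by $s$-numbers. The converse estimates in \cite[12.3.2]{Pie80} and
\cite{Ul26} lose a factor $n$.

Part (i) settles the Mityagin--Henkin problem on the power scale. Let
$\gamma(\alpha)$ be the least $\gamma$ for which $b_n=O(n^{-\alpha})$ always
implies $d_n=O(n^{\gamma-\alpha})$. The non-compact inclusion
$\ell^1\embed\ell^q$, where $1/q=1-\alpha$ and $0<\alpha\le1$, has
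$b_n=n^{-\alpha}$ \cite[Theorem~7.4]{Pie74}. Therefore
\[
 \gamma(\alpha)=\begin{cases}\alpha,&0<\alpha\le1,\\ 1/2,&\alpha>1.\end{cases}
\]
The jump occurs exactly at the rate in \eqref{eq:LM}, and it is abrupt. While
$b_n\asymp1/n$ is compatible with $d_n\asymp1$, inequality \eqref{eq:d} shows that
$b_n=O(n^{-1}\log^{-9}n)$ already forces $d_n=o(n^{-1/2})$.

At the borderline itself an exact statement is available. Let
$\chi(T)=\lim_k d_k(T)$ be the ball measure of non-compactness of $T$.

\begin{theorem}\label{thm:border}
For every bounded linear operator $T$, every $s$-number sequence and every
$n\in\N$,
\begin{equation}\label{eq:border}
 s_n(T)\ge\frac{\chi(T)}{2n-1}.
\end{equation}
Let $J$ be the embedding of $\{u\in W^{1,1}(0,1);\,u(0)=0\}$, normed by
$\|u'\|_1$, into $\{u\in C[0,1];\,u(0)=0\}$. Then $d_n(J)=1$ and
$b_n(J)=1/(2n-1)$ for every $n\in\N$.
\end{theorem}

This result is much more elementary than Theorem~\ref{thm:main}, and the value
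$1/(2n-1)$ is known for the Volterra operator \cite{BKLM18}. It shows that a
limiting Sobolev embedding is as finitely strictly singular as a non-compact
operator can be. It also shows that the inequality $d_n\le nb_n$, taken literally,
fails for every $n\ge2$, and that $e$ in \eqref{eq:Ull} cannot be replaced by a
number smaller than $2$. We do not decide whether $d_n\le nb_n$ holds for compact
operators, nor whether the logarithm in Corollary~\ref{cor:power}(iii) is needed.

We now describe the proof of Theorem~\ref{thm:main}. In dimension $m$, John's
theorem replaces the unit ball by an ellipsoid at the price $\sqrt m$. For
ellipsoids, the relevant $s$-numbers are known to be closely related, by work of
Milman and Pisier \cite{MP87} and of Pajor and Tomczak-Jaegermann \cite{PT89}; see
also \cite[Chapter~9]{Pis89}. The difficulty is that $m$ may be far larger than
$n$. We therefore halve the dimension repeatedly and collect the discarded parts
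in an auxiliary ellipsoid. Each halving needs a new application of John's theorem,
and this must not inflate what has already been collected. The following
proposition makes that possible.

\begin{proposition}\label{prop:key}
Let $X$ be a finite-dimensional normed space, $\Gamma$ a positive definite
quadratic form on $X^*$, and $m\in\N$. Suppose that $\|f\|^2\le\Gamma(f)$ on a
subspace $W\subseteq X^*$ of codimension at most $m$. Then, for every
$\eps\in(0,1]$ and every integer $M\ge m+m\eps^{-2}$, there is
$A\colon\ell^2_M\to X$ with $\|A\|\le1$ such that
\[
 \|f\|^2\le(1+\eps)^2\Bigl(\Gamma(f)+\frac m\eps\,|A^*f|^2\Bigr)
 \quad\text{for every $f\in X^*$}.
\]
\end{proposition}

Its proof maximizes a determinant, as in John's theorem and in \cite{Ul26}. The
determinant is regularized by $\Gamma$, a device familiar from ridge regression
and optimal design. This keeps the coefficient of $\Gamma$ close to one.

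Section~\ref{sec:back} fixes the notation and states the results we quote.
Section~\ref{sec:pre} contains the proof of Proposition~\ref{prop:key} and two
lemmas on Euclidean spaces. Theorem~\ref{thm:border} is proved in
Section~\ref{sec:border}, and Theorem~\ref{thm:main} and its corollary in
Section~\ref{sec:main}.

\section{Background material}\label{sec:back}

\subsection{Banach spaces}
All spaces are real. We write $B_X$ for the closed unit ball of $X$, $B(X,Y)$ for
the bounded linear operators, and $Q_N\colon Y\to Y/N$ for the quotient map. A
Euclidean space is a finite-dimensional Hilbert space. Its norm is denoted by
$|\cdot|$, and it is identified with its dual. The letter $C$ stands for absolute
constants which may change from line to line.

\subsection{The $s$-numbers}\label{sub:s}
An $s$-number sequence assigns to each operator $T$ numbers
$\|T\|=s_1(T)\ge s_2(T)\ge\dots\ge0$ such that
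\[
 s_n(T+S)\le s_n(T)+\|S\|,\qquad s_n(BTA)\le\|B\|\,s_n(T)\,\|A\|,\qquad
 s_n(\Id_{\ell^2_n})=1,
\]
and $s_n(T)=0$ if $\rank T<n$. The second inequality is the ideal property. For
$T\in B(X,Y)$, the Approximation, Gelfand, Kolmogorov, Bernstein and Mityagin
numbers are
\begin{align*}
 a_n(T)&=\inf_{\rank F<n}\|T-F\|,&
 c_n(T)&=\inf_{\codim G<n}\|T|_G\|,\\
 d_n(T)&=\inf_{\dim N<n}\|Q_NT\|,&
 b_n(T)&=\sup_{\dim E=n}\ \inf_{x\in E,\ \|x\|=1}\|Tx\|,
\end{align*}
\[
 m_n(T)=\sup_{\codim N=n}\sup\{\varrho\ge0;\,Q_NT(B_X)\supseteq\varrho B_{Y/N}\},
\]
where all subspaces are closed and an empty supremum is zero. The Hilbert numbers
$h_n(T)$ are the suprema of $a_n(BTA)$ over contractions $A\colon\ell^2\to X$ and
$B\colon Y\to\ell^2$. We use the relations
\begin{equation}\label{eq:dual}
 m_n(T)=b_n(T^*),\qquad c_n(T)=d_n(T^*),\qquad
 a_n(T)=a_n(T^*)\ \text{ for compact $T$};
\end{equation}
see \cite{Pie74} and \cite[11.7]{Pie80}.

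The entropy number $e_n(T)$ is the infimum of all $\varrho$ such that $T(B_X)$ is
covered by $2^{n-1}$ balls of radius $\varrho$. An $n$-dimensional ball of radius
$\varrho$ contains $2^n$ points at mutual distance greater than $\varrho/2$, and
cannot be covered by $2^{n-1}$ balls of the same space of radius less than
$\varrho/2$. Both facts follow by comparing volumes, and they give
\begin{equation}\label{eq:entropy}
 b_n(T)\le4e_n(T),\qquad m_n(T)\le2e_n(T).
\end{equation}

\subsection{Operators on Euclidean spaces}
We need Pisier's theorem on regular ellipsoids \cite[Theorem~7.13]{Pis89}. If $E$
is a normed space of dimension $M$ and $\theta\in(1/2,1]$, then there is an
isomorphism $w\colon\ell^2_M\to E$ such that, for all $k\in\N$,
\begin{equation}\label{eq:Pisier}
 \max\{d_k(w),c_k(w^{-1})\}\le P_\theta\Bigl(\frac Mk\Bigr)^\theta,
 \qquad P_\theta=\frac C{\sqrt{\theta-1/2}}.
\end{equation}

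For a Euclidean space $H$ and $u\in B(H,Y)$, put
$\ell(u)=(\E\|u\xi\|^2)^{1/2}$, where $\xi$ is a standard Gaussian vector in $H$.
This is a norm, $\|u\|\le\ell(u)$, and $\ell(uA)\le\ell(u)\|A\|$ for operators $A$
between Euclidean spaces. Dudley's inequality
$\ell(u)\le C\sum_kk^{-1/2}e_k(u^*)$ and Carl's inequality
$\sup_k\sqrt k\,e_k(u^*)\le C\sup_k\sqrt k\,c_k(u^*)$ can be found in
\cite[Chapter~5]{Pis89}. If $\dim H\le M$, then
$e_k(u^*)\le C2^{-k/M}e_M(u^*)$ for $k\ge M$. As $c_k(u^*)\le d_k(u)$, it follows
that
\begin{equation}\label{eq:Dudley}
 \ell(u)\le C\log(2M)\sup_{k\le M}\sqrt k\,d_k(u).
\end{equation}
Finally, let $v\in B(X,H')$ with $H'$ Euclidean, and let $G\colon H'\to H$ be a
matrix with independent standard Gaussian entries. Chevet's inequality
\cite[\S43]{TJ89} states that
\begin{equation}\label{eq:Chevet}
 \E\|uGv\|\le C\bigl(\ell(u)\|v\|+\|u\|\ell(v^*)\bigr).
\end{equation}

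\section{Preliminaries}\label{sec:pre}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Identify $X$ and $X^*$ with $\R^{\dim X}$ so that the duality is the standard one
and $\Gamma(f)=|f|^2$. Let $\mathcal Q$ be the convex hull of the matrices
$xx^{\top}$, $x\in B_X$. This set is compact, and $f^{\top}Qf\le\|f\|^2$ for every
$Q\in\mathcal Q$.

Let $P_W$ be the orthogonal projection onto $W$. The hypothesis gives
$|P_Wx|\le1$ for $x\in B_X$, so $\tr(P_WQ)\le1$ on $\mathcal Q$. The trace of $Q$
on $W$ is at least the sum of its $\dim W$ smallest eigenvalues. Hence the
eigenvalues $q_1\ge q_2\ge\dots$ of any $Q\in\mathcal Q$, continued by zeros,
satisfy
\begin{equation}\label{eq:tail}
 \sum_{i>m}q_i\le1.
\end{equation}

Put $\lambda=m/\eps$. Choose $Q\in\mathcal Q$ which maximizes
$\det(\Id+\lambda Q)$, and set $S=\Id+\lambda Q$. For $x\in B_X$, the derivative
of $\log\det(\Id+\lambda\,\cdot\,)$ at $Q$ in the direction $xx^{\top}-Q$ is not
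positive. Together with \eqref{eq:tail} this yields
\[
 x^{\top}S^{-1}x\le\tr(S^{-1}Q)=\sum_i\frac{q_i}{1+\lambda q_i}
 \le\frac m\lambda+1=1+\eps.
\]
Since $f(x)^2\le(x^{\top}S^{-1}x)(f^{\top}Sf)$, we get
\begin{equation}\label{eq:john}
 \|f\|^2\le(1+\eps)\bigl(|f|^2+\lambda f^{\top}Qf\bigr)
 \quad\text{for $f\in X^*$}.
\end{equation}

Let $z_i$ be orthonormal eigenvectors of $Q$ corresponding to $q_i$, with $z_i=0$
for $i>\dim X$, and define $Ah=\sum_{i\le M}\sqrt{q_i}\,h_iz_i$. Then
$|A^*f|^2\le f^{\top}Qf\le\|f\|^2$, so $\|A\|\le1$. For $i>M$, inequality
\eqref{eq:tail} gives $\lambda q_i\le\lambda/(i-m)\le\eps$. Consequently
$\lambda f^{\top}Qf\le\lambda|A^*f|^2+\eps|f|^2$, and the assertion follows from
\eqref{eq:john}.
\end{proof}

The next lemma performs the halving. It is a direct application of
\eqref{eq:Pisier}.

\begin{lemma}\label{lem:split}
Let $S\in B(\ell^2_M,Y)$, $1\le r\le M/2$ and $\theta\in(1/2,1]$. There is a
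subspace $H\subseteq\ell^2_M$ of codimension less than $2r$ such that
\[
 d_k(S|_H)\le P_\theta^2\Bigl(\frac Mr\Bigr)^\theta\Bigl(\frac Mk\Bigr)^\theta
 b_r(S)\quad\text{for every $k\in\N$}.
\]
\end{lemma}

\begin{proof}
We may assume $S\ne0$. Let $w$ be given by \eqref{eq:Pisier} for the range $E$ of
$S$, whose dimension is at most $M$. Put $v=w^{-1}S$ and
$\varrho=P_\theta(M/r)^\theta$. There is a subspace $G\subseteq E$ of codimension
less than $r$ on which $|w^{-1}y|\le\varrho\|y\|$.

Let $\sigma$ be the $(2r-1)$-th singular value of $v$. Then $|vh|\ge\sigma|h|$ on
a subspace $V$ of dimension $2r-1$. The space $V\cap S^{-1}(G)$ has dimension at
least $r$, and on it $\|Sh\|\ge\sigma|h|/\varrho$. Thus
$\sigma\le\varrho\,b_r(S)$. Let $H$ be the orthogonal complement of the first
$2r-2$ right singular vectors of $v$. Then $\|v|_H\|=\sigma$, and
$d_k(S|_H)\le\sigma\,d_k(w)$ gives the claim.
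\end{proof}

Approximation by random operators of low rank is a classical technique; see for
instance \cite{GKS87}. We use it in the following form.

\begin{lemma}\label{lem:gauss}
Let $H$ be Euclidean, $v\in B(X,H)$ and $u\in B(H,Y)$. Then
\[
 a_{n+1}(uv)\le C\,\frac{\ell(u)\|v\|+\|u\|\ell(v^*)}{\sqrt n}
 +C\,\frac{\ell(u)\ell(v^*)}n\quad\text{for $n\in\N$}.
\]
\end{lemma}

\begin{proof}
Let $G,G'\colon\ell^2_n\to H$ be independent standard Gaussian matrices. The
matrices $\Phi=(G+G')/\sqrt2$ and $\Psi=(G-G')/\sqrt2$ are again independent and
standard Gaussian, and $GG^*-G'G'^*=\Phi\Psi^*+\Psi\Phi^*$. Since
$\E\,G'G'^*=n\Id$ and $\rank GG^*\le n$, Jensen's inequality gives
\[
 a_{n+1}(uv)\le\E\bigl\|u\bigl(\tfrac1nGG^*-\Id\bigr)v\bigr\|
 \le\frac2n\,\E\|u\Phi\Psi^*v\|.
\]
Apply \eqref{eq:Chevet} to $\Phi$ with $\Psi$ fixed. This bounds the last
expectation by $C\ell(u)\,\E\|\Psi^*v\|+C\|u\|\,\E\,\ell(v^*\Psi)$. A second
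application gives $\E\|\Psi^*v\|\le C(\sqrt n\,\|v\|+\ell(v^*))$. Finally,
$\E\,\ell(v^*\Psi)^2=n\,\ell(v^*)^2$, because for fixed $h$ the vector $\Psi h$ is
distributed as $|h|$ times a standard Gaussian vector.
\end{proof}

\section{Operators at the borderline}\label{sec:border}

\begin{lemma}\label{lem:lower}
Inequality \eqref{eq:border} holds for every $T\in B(X,Y)$.
\end{lemma}

\begin{proof}
We use the usual Ramsey extraction from the theory of spreading models. Let
$0<t<\chi(T)$ and $\eta>0$. For every finite-dimensional $N\subseteq Y$, the set
$T(B_X)$ contains a point at distance greater than $t$ from $N$. By induction and
the Hahn--Banach theorem, we find $x_i\in B_X$ and $f_i\in B_{Y^*}$ with
\[
 f_i(Tx_i)=t\quad\text{and}\quad f_i(Tx_j)=0\quad\text{for $j<i$}.
\]
By Ramsey's theorem we may pass to a subsequence for which all the numbers
$f_i(Tx_j)$ with $i<j$ lie in one interval of length $\eta$.

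Put $z_i=x_{2i-1}$ for $i\le n$. Put $\varphi_i=f_{2i-1}-f_{2i}$ and $w_i=2$ for
$i<n$, and $\varphi_n=f_{2n-1}$ and $w_n=1$. Then $\|\varphi_i\|\le w_i$,
$\varphi_i(Tz_i)=t$ and $|\varphi_i(Tz_j)|\le\eta$ for $j\ne i$. With
$\omega=\sum_iw_i=2n-1$, define $A\colon\ell^2_n\to X$ and
$B\colon Y\to\ell^2_n$ by
\[
 Ah=\sum_{i=1}^n\sqrt{\frac{w_i}\omega}\,h_iz_i,\qquad
 (By)_i=\frac{\varphi_i(y)}{\sqrt{w_i\omega}}.
\]
Both are contractions, and every entry of $BTA-(t/\omega)\Id$ is at most $2\eta$
in absolute value. Hence $s_n(T)\ge s_n(BTA)\ge t/\omega-2n\eta$. Let $\eta\to0$
and $t\to\chi(T)$.
\end{proof}

\begin{lemma}\label{lem:J}
For every $n\in\N$ we have $d_n(J)=1$ and $b_n(J)\le1/(2n-1)$.
\end{lemma}

\begin{proof}
Clearly $\|J\|\le1$. The functions $u_k(t)=\min\{kt,1\}$ have norm one in the
domain. Let $N$ be a finite-dimensional subspace of the target and let $y_k\in N$
be a best approximation of $u_k$. The sequence $(y_k)$ is bounded, hence
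equicontinuous, and $y_k(0)=0$. So $y_k(1/k)\to0$ while $u_k(1/k)=1$. This proves
that $d_n(J)=1$.

Let $E$ be an $n$-dimensional subspace of the domain and $\eps>0$. By the zigzag
property \cite[Proposition~1.4]{LM19}, there are $g\in E$ and $t_1<\dots<t_n$
such that $\|g\|_\infty\le1+\eps$ and $g(t_k)=(-1)^k$. As $g(0)=0$, we have
$\|g'\|_1\ge1+2(n-1)$. Thus $b_n(J)\le(1+\eps)/(2n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
The first assertion is Lemma~\ref{lem:lower}. Lemma~\ref{lem:J} shows that
$\chi(J)=1$, so the two lemmas together give $b_n(J)=1/(2n-1)$.
\end{proof}

\section{Operators beyond the borderline}\label{sec:main}

We first work in finite dimensions, with constants independent of the dimension.
The following decomposition is the core of the argument.

\begin{lemma}\label{lem:dec}
Let $\dim X<\infty$, $T\in B(X,Y)$, $n\in\N$, $L\ge1$ and $\eta>0$. For $j\in\N$
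put
\[
 M_j=2^{j+2}j^4n,\qquad\theta_j=\frac12+\frac1{2jL}.
\]
There are a subspace $F\subseteq X$ with $\dim F\le2n$, a Euclidean space
$H=H_0\oplus\dots\oplus H_p$ (an orthogonal sum), and $g\in B(H,X)$ such that
\begin{equation}\label{eq:incl}
 B_X\subseteq F+g(B_H).
\end{equation}
The restrictions $g_j=g|_{H_j}$ satisfy $\ell(Tg_0)\le\eta$. For $1\le j\le p$ we
have $\dim H_j\le M_j$ and
\begin{equation}\label{eq:pieces}
 d_k(Tg_j)\le CLj^4\sqrt{2^jn}\,\Bigl(\frac{M_j}k\Bigr)^{\theta_j}
 b_{2^{j-1}n}(T)\quad\text{for every $k\in\N$}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $p\in\N$ with $2^{p+1}n\ge\dim X$, and an isomorphism $g_0\colon H_0\to X$
from a Euclidean space, scaled so that $\ell(Tg_0)\le\eta$. For $j=p,p-1,\dots,0$
we construct a positive definite form $\Gamma_j$ on $X^*$ and a subspace
$W_j\subseteq X^*$ such that
\begin{equation}\label{eq:inv}
 \codim W_j\le2^{j+1}n\quad\text{and}\quad
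 \|f\|^2\le\Gamma_j(f)\quad\text{for $f\in W_j$}.
\end{equation}
We start with $\Gamma_p(f)=|g_0^*f|^2/16$ and $W_p=\{0\}$.

Suppose that \eqref{eq:inv} holds for some $j\ge1$. Proposition~\ref{prop:key},
with $m=2^{j+1}n$ and $\eps=j^{-2}$, provides a contraction
$A_j\colon\ell^2_{M_j}\to X$ such that
\begin{equation}\label{eq:step}
 \|f\|^2\le(1+j^{-2})^2\bigl(\Gamma_j(f)+j^22^{j+1}n\,|A_j^*f|^2\bigr)
 \quad\text{for all $f\in X^*$}.
\end{equation}
Apply Lemma~\ref{lem:split} to $S=TA_j$ with $r=2^{j-1}n$ and $\theta=\theta_j$.
Call the resulting subspace $H_j$, and define
\[
 g_j=4j\sqrt{2^{j+1}n}\;A_j|_{H_j},\qquad
 W_{j-1}=\{f\in X^*;\,A_j^*f\in H_j\},
\]
\[
 \Gamma_{j-1}(f)=(1+j^{-2})^2\Bigl(\Gamma_j(f)+\frac1{16}|g_j^*f|^2\Bigr).
\]
The codimension of $W_{j-1}$ is less than $2r=2^jn$. For $f\in W_{j-1}$, the right
side of \eqref{eq:step} equals $\Gamma_{j-1}(f)$. Hence \eqref{eq:inv} holds for
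$j-1$.

We have $b_r(TA_j)\le b_r(T)$ by the ideal property. Moreover
$P_{\theta_j}^2\le CjL$ and $(M_j/r)^{\theta_j}=(8j^4)^{\theta_j}\le Cj^2$. So
Lemma~\ref{lem:split} gives \eqref{eq:pieces}.

Define $g(h_0,\dots,h_p)=\sum_jg_jh_j$. Since $\prod_{j\ge1}(1+j^{-2})<4$, we
arrive at
\[
 \|f\|^2\le\Gamma_0(f)\le\sum_{j=0}^p|g_j^*f|^2=|g^*f|^2
 \quad\text{for $f\in W_0$}.
\]
Let $F\subseteq X$ be the annihilator of $W_0$, so that $\dim F\le2n$. The support
function of the closed convex set $F+g(B_H)$ equals $|g^*f|$ on $W_0$ and is
infinite elsewhere. It therefore dominates the support function of $B_X$, which
proves \eqref{eq:incl}.
\end{proof}

\begin{lemma}\label{lem:Kolm}
Inequality \eqref{eq:d} holds if $\dim X<\infty$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:dec} with $L=1$ and put $k_j=\lceil n/j^2\rceil$. Then
$M_j/k_j\le2^{j+2}j^6$, so $(M_j/k_j)^{\theta_j}\le C2^{j/2}j^3$ and
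\[
 d_{k_j}(Tg_j)\le C\sqrt n\,j^72^j\,b_{2^{j-1}n}(T).
\]
By \eqref{eq:incl}, $T(B_X)\subseteq T(F)+\sum_{j=0}^pTg_j(B_{H_j})$. For each
$j\ge1$, approximate $Tg_j(B_{H_j})$ by an almost optimal subspace of dimension
less than $k_j$. The sum of these subspaces and $T(F)$ has dimension at most
\[
 2n+\sum_{j=1}^p(k_j-1)\le2n+\frac{\pi^2}6\,n<4n.
\]
Consequently
\[
 d_{4n}(T)\le\|Tg_0\|+\sum_{j=1}^pd_{k_j}(Tg_j)
 \le\eta+C\sqrt n\,\Lambda_n\bigl(b(T)\bigr),
\]
and $\eta>0$ was arbitrary.
\end{proof}

For Approximation numbers we turn the decomposition into a factorization.

\begin{lemma}\label{lem:fact}
There is an absolute constant $C_0$ with the following property. Let
$\dim X<\infty$, $0\ne T\in B(X,Y)$, $n\in\N$ and
\[
 \beta>C_0\,n\log^2(2n)\,\Lambda_n\bigl(b(T)\bigr).
\]
Then $T=uv$, where $v$ is a contraction of $X$ onto a Euclidean space $Z$, the
operator $u\colon Z\to Y$ is injective, and $\ell(u|_{Z_1})\le\beta$ for some
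subspace $Z_1\subseteq Z$ of codimension at most $2n$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:dec} with $L=\log_2(2n)$. Then $\log(2M_j)\le CjL$, and hence
$(M_j/k)^{\theta_j}\le C(M_j/k)^{1/2}$ for $k\le M_j$. By \eqref{eq:pieces} and
\eqref{eq:Dudley},
\[
 \ell(Tg_j)\le CL^2n\,j^72^j\,b_{2^{j-1}n}(T)\quad\text{for $1\le j\le p$}.
\]
Summing over $j$, we obtain $\sqrt2\,\ell(Tg)\le\beta$, provided that $C_0$ is
large enough and $\eta$ is small enough.

The sets $B_X$ and $g(B_H)$ are bounded, so only a bounded part of $F$ is needed
in \eqref{eq:incl}. Thus $B_X\subseteq g'(B_{\ell^2_{2n}})+g(B_H)$ for some
$g'\colon\ell^2_{2n}\to F$. Define $U$ on $\ell^2_{2n}\oplus H$ by
$U(h',h)=\sqrt2\,T(g'h'+gh)$. Let $Z=(\ker U)^\perp$ and $u=U|_Z$. Then $u$ is
injective and $T(B_X)\subseteq u(B_Z)$. In particular $u(Z)=T(X)$, so
$v=u^{-1}T$ is a contraction onto $Z$. The subspace $Z_1=Z\cap H$ has codimension
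at most $2n$ in $Z$, and $\ell(u|_{Z_1})\le\sqrt2\,\ell(Tg)\le\beta$.
\end{proof}

\begin{lemma}\label{lem:Appr}
Inequality \eqref{eq:a} holds if $X$ and $Y$ are finite-dimensional.
\end{lemma}

\begin{proof}
Let $T\ne0$ and $\beta>C_0n\log^2(2n)\Lambda_n(b(T)+m(T))$. Lemma~\ref{lem:fact}
gives a factorization $T=uv$ through $Z$. By \eqref{eq:dual} it applies to $T^*$
as well. Taking adjoints, we get a second factorization $T=u'v'$ through a
Euclidean space $Z'$. Here $v'$ is surjective, $u'$ is an injective contraction,
and the restriction of $v'^*$ to a subspace $Z_2$ of codimension at most $2n$ has
$\ell$-norm at most $\beta$.

The maps $v$ and $v'$ are surjective and have the same kernel. So $v'=Dv$ and
$u'=uD^{-1}$ for an isomorphism $D\colon Z\to Z'$. By the polar decomposition, we
may identify $Z'$ isometrically with $Z$ so that $D$ is symmetric and positive
definite. We then have
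\begin{equation}\label{eq:four}
 \|v\|\le1,\qquad\ell(u|_{Z_1})\le\beta,\qquad
 \|uD^{-1}\|\le1,\qquad\ell(v^*D|_{Z_2})\le\beta.
\end{equation}

Put $q=\lceil\log_2n\rceil$ and $t_i=2^i\beta/\sqrt n$. Split $Z$ into the
spectral subspaces $V_-,V_0,\dots,V_q$ of $D$ which correspond to the intervals
\[
 (0,t_0],\quad(t_0,t_1],\quad\dots,\quad(t_{q-1},t_q],\quad(t_q,\infty).
\]
Let $P_-$ be the orthogonal projection onto $V_-$. For $0\le i\le q$, let $P_i$ be
the orthogonal projection onto $V_i\cap Z_1\cap D(Z_2)$, a subspace of codimension
at most $4n$ in $V_i$. Then
\begin{equation}\label{eq:sum}
 T=uP_-v+\sum_{i=0}^quP_iv+R,\qquad\rank R\le4n(q+1).
\end{equation}

By \eqref{eq:four}, $\|uP_-v\|\le\|DP_-\|\le\beta/\sqrt n$. The operator
$D^{-1}P_i$ takes values in $Z_2$ and has norm at most $1/t_i$. Hence
\[
 \ell(uP_i)\le\beta\quad\text{and}\quad\ell(v^*P_i)\le\beta/t_i
 \qquad\text{for $0\le i\le q$}.
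\]
In particular $\|uP_qv\|\le\beta^2/t_q\le\beta/\sqrt n$. For $i<q$ we also have
$\|uP_i\|\le\|DP_i\|\le2t_i$ and $\|P_iv\|\le1$. Lemma~\ref{lem:gauss}, applied to
$uP_i$ and $P_iv$, yields
\[
 a_{n+1}(uP_iv)\le C\,\frac{3\beta}{\sqrt n}+C\,\frac{\beta^2}{nt_i}
 \le\frac{C\beta}{\sqrt n}.
\]
Inserting these approximations into \eqref{eq:sum}, we find an operator of rank at
most $4n(q+1)+nq<5n\log_2(4n)$ whose distance from $T$ is at most
$C(q+2)\beta/\sqrt n$. Letting $\beta$ decrease to its lower bound gives
\eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Lambda_n(b(T))<\infty$ when proving \eqref{eq:d} or
\eqref{eq:a}. Then $2^jb_{2^jn}(T)\to0$, so $T$ is compact by
Lemma~\ref{lem:lower}.

Given $\eta>0$, choose finitely many points of $B_X$ whose images form an
$\eta$-net of $T(B_X)$, and let $X_0$ be their span. Then
$d_{4n}(T)\le d_{4n}(T|_{X_0})+\eta$ and $b_k(T|_{X_0})\le b_k(T)$ for all $k$.
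Thus \eqref{eq:d} follows from Lemma~\ref{lem:Kolm}. Applying it to $T^*$ and
using \eqref{eq:dual}, we obtain \eqref{eq:c}.

Now let $\varrho$ be larger than the right side of \eqref{eq:a}. For
finite-dimensional subspaces $X_0\subseteq X$ and $G\subseteq Y^*$, consider the
operator $X_0\to G^*$ induced by $T$. By the ideal property, its Bernstein and
Mityagin numbers do not exceed those of $T$. Lemma~\ref{lem:Appr} therefore gives
a bilinear form $\phi_{X_0,G}$ of rank less than $N$ with
\[
 |f(Tx)-\phi_{X_0,G}(x,f)|\le\varrho\,\|x\|\,\|f\|
 \quad\text{for $x\in X_0$ and $f\in G$}.
\]
Take the pointwise limit along an ultrafilter refining the order by inclusion of
the pairs $(X_0,G)$. The limit is a bounded bilinear form on $X\times Y^*$. It
satisfies the same inequality, and all its $N\times N$ minors vanish. Hence
$a_N(T^*)\le\varrho$. Since $T$ is compact, $a_N(T)\le\varrho$ by \eqref{eq:dual}.
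\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
If $s_k=O(k^{-\alpha})$ with $\alpha>1$, then $\Lambda_n(s)=O(n^{-\alpha})$. So
(i) and (ii) follow from \eqref{eq:d}, \eqref{eq:c} and monotonicity. For (iii),
take the largest $n$ with $5n\log_2(4n)\le N$ in \eqref{eq:a}, so that
$n\asymp N/\log N$. Part (iv) follows from \eqref{eq:entropy}.

To see that the exponent is optimal, let $S\colon\ell^1\to\ell^2$ be the diagonal
operator with entries $k^{1/2-\alpha}$. By \cite{Ca81b}, both $e_n(S)$ and
$e_n(S^*)$ are of order $n^{-\alpha}$. Thus $S$ and $S^*$ satisfy every hypothesis
of the corollary. The orthogonal projection of $\ell^2_{2n}$ onto the complement
of a subspace of dimension less than $n$ has trace greater than $n$, so it maps
some unit coordinate vector to a vector of length at least $2^{-1/2}$. Therefore
\[
 a_n(S)\ge d_n(S)\ge2^{-1/2}(2n)^{1/2-\alpha}.
\]
Finally $c_n(S^*)=d_n(S)$, because $S$ is compact \cite[11.7]{Pie80}.
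\end{proof}

\begin{remark}
In contrast to \eqref{eq:Ull}, Theorem~\ref{thm:main} fails if the Bernstein
numbers are replaced by the Hilbert numbers. For $\alpha>1$, the diagonal operator
$\ell^\infty\to\ell^1$ with entries $k^{-\alpha}$ has $d_n\asymp n^{1-\alpha}$
\cite[11.11]{Pie80}. Removing its first $n$ entries leaves an operator of nuclear
norm $O(n^{1-\alpha})$, whence $h_{2n}=O(n^{-\alpha})$. So the gain of $\sqrt n$
cannot be obtained from an estimate which passes through Hilbert numbers.
\end{remark}

\end{document}
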